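\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\II{{\mathcal I}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\vol{\mathop{\rm vol}}
\def\Bin{{\rm Bin}}
\def\tO{\tilde O}
\newtheorem*{conj}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}

\title{Multiply union families in $\N^n$ for every bound on the union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family in $\N^n$ is $r$-wise $s$-union if the coordinatewise maximum of any
$r$ members has coordinate sum at most $s$. Frankl, Shinohara and Tokushige
conjectured what the largest such families are, and proved this when $n$ is
large in terms of both $r$ and $s$. For each $r\geq3$ we remove the dependence
on $s$: if $n\geq n_0(r)$, then the conjecture, including its description of
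the extremal families, holds for every $s$.
\end{abstract}
\maketitle

\section{Introduction}
Write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For a vector $x$ and
$I\subset[n]$ put $x(I)=\sum_{i\in I}x_i$ and $|x|=x([n])$. A family
$A\subset\N^n$ is {\sl $r$-wise $s$-union} if $|x^1\vee\cdots\vee x^r|\leq s$
for all $x^1,\ldots,x^r\in A$, where $\vee$ is the coordinatewise maximum.
We ask which of these families are the largest.

Let $n\geq r$, $u=n-r+1$ and $\II=\{I\subset[n]:1\leq|I|\leq u\}$.
For $a\in\N^n$ and $d\in\N$ with $|a|+rd=s$ define
\[
 K(a,d):=\{x\in\N^n:x(I)\leq a(I)+d\text{ for all }I\in\II\}.
\]
Frankl, Shinohara and Tokushige \cite[Lemmas 1 and 2]{FST} showed that $K(a,d)$
is $r$-wise $s$-union, and that for fixed $d$ it is largest exactly when $a$ is
{\sl balanced}, meaning that $|a_i-a_j|\leq1$ for all $i,j$.

\begin{conj}[\cite{FST}]
Every largest $r$-wise $s$-union family in $\N^n$ equals $K(a,d)$ for some $d$
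and some balanced $a$ with $|a|=s-rd$.
\end{conj}

They proved it for $n=r+1$ and for $n>n_0(r,s)$, extending the results of
Frankl and Tokushige \cite{FT} for $r=2$. When $n>n_0(r,s)$, the optimal center
$a$ has weight less than $r$. We show that for $r\geq3$ the threshold need not
depend on $s$, so that centers of every size are covered.

\begin{thm}\label{main}
For every $r\geq3$ there is an $n_0(r)$ with the following property.
If $n\geq n_0(r)$, $s$ is any positive integer, and $A\subset\N^n$ is $r$-wise
$s$-union, then
\[
 |A|\leq\max_{0\leq d\leq\lfloor s/r\rfloor}|K(a,d)|,
\]
where $a$ is balanced with $|a|=s-rd$. Equality holds only if $A$ is one of
these families.
\end{thm}

This is not the whole Conjecture. We do not treat $r=2$ or
$r+2\leq n<n_0(r)$, and we do not compute $n_0(r)$.
The corresponding problem in $\{0,1\}^n$ was recently solved by Frankl, Wang,
Yang and Zhang \cite{FWYZ}, Kupavskii and Shubin \cite{KS}, and Ma \cite{Ma}.
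Their results are not used here.

We study the function $m(I)=\max_{x\in A}x(I)$. Section~\ref{small} settles the
case $s\leq c_0n$. For larger $s$, Sections~\ref{tools} and \ref{exact} show
that it suffices to find an affine function that agrees with $m$ on most sets.
Such a function is found in Section~\ref{moderate} for $s\leq n^{1+c_1}$, and
in Section~\ref{large} for all remaining $s$.

Several tools are adapted from earlier work. Lemma~\ref{shift} is a discrete
Steiner symmetrization, and Lemma~\ref{witness} is a vector version of
\cite[Proposition 8.1]{F}. The exchange in Claim~\ref{smallclaim} goes back to
Ahlswede and Khachatrian \cite{AK}; see also \cite{GMPS,Ma}.
Lemma~\ref{holder} tensorizes in the manner of \cite{Mau}. Lemma~\ref{circle}
combines Katona's circle \cite{Kat} with the rounding of circular systems
\cite{BOR}. The cuts in Lemma~\ref{mink} imitate the Hadwiger--Ohmann and
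Knothe proofs of the Brunn--Minkowski inequality.

Notation: We fix $r\geq3$, put $q=1/r$, and take $n$ large. The positive
constants $c,C$ depend only on $r$ and may change from line to line. All
asymptotic statements are uniform in $s$, and $\|\cdot\|$ is the Euclidean
norm. Let
\[
 |x\setminus a|:=\sum_i(x_i-a_i)_+,\qquad
 B(a,d):=\{x\in\N^n:|x\setminus a|\leq d\}\subset K(a,d).
\]
The non-increasing balanced vector of weight $t$ is $a^t$.
The symbols $\PP_w,\E_w$ refer to a random set containing each $i$
independently with probability $w_i$; a scalar $w$ stands for a constant
vector. A {\sl partition} is an ordered partition into $r$ parts, and it is
{\sl proper} if no part is empty.

\section{Proof of Theorem~\ref{main} --- shifting, and the case when $s$ is small}
\label{small}
Call $m:2^{[n]}\to\Z$ {\sl feasible} if $\sum_jm(I_j)\leq s$ for every
partition of $[n]$. In that case
\[
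 P(m):=\{x\in\N^n:x(I)\leq m(I)\text{ for all }I\subset[n]\}
\]
is $r$-wise $s$-union. It remains so if we keep only the constraints with
$I\in\II$, because every partition has a proper refinement.
Conversely, if $A$ is $r$-wise $s$-union, then $m_A(I):=\max_{x\in A}x(I)$ is
feasible and monotone. Hence a largest family satisfies $A=P(m_A)$, and it is
cut out by the constraints in $\II$. We call it {\sl shifted} if
\[
 0\leq m_A(I+i)-m_A(I+j)\leq1\quad\text{whenever }i<j\text{ and }i,j\notin I.
\]

\begin{la}\label{shift}
If every shifted largest family has the form $K(a,d)$, then so does every
largest family.
\end{la}
\begin{proof}
Let $A$ be largest, $m=m_A$ and $i<j$. Define $m'$ by replacing $m(I+i)$ and
$m(I+j)$ with the ceiling and the floor of their mean, for all $I$ avoiding
$i,j$. Adding the inequalities for a partition and for its image under the
transposition $(i\,j)$ shows that $m'$ is feasible.

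Fix $g=x_i+x_j$ and the other coordinates. The constraints that change read
$x_i\leq\alpha$, $x_j\leq\alpha'$, and have
$(\min\{g,\alpha\}+\min\{g,\alpha'\}-g+1)_+$ solutions. For $m'$ the two bounds
are at least the ceiling and the floor of $(\alpha+\alpha')/2$. By concavity
$P(m')$ is again largest. A nontrivial step lexicographically decreases the
pair $(\sum_Im_A(I)^2,\ \sum_Im_A(I)\sum_{k\in I}k)$, so repeated steps lead to
a shifted family.

It remains to undo a step. Suppose that $P(m')=K(a,d)$, and put
$\ell(I)=a(I)+d$. On $\II$ we have $m'\geq\ell$, hence $m'=\ell$ by
feasibility. So, on $\II$, the function $\eps=m-\ell$ vanishes at sets
containing both or neither of $i,j$, and $\eps(I+i)=-\eps(I+j)$. Proper
partitions beginning with $I+i,\{j\}$ and with $I+j,\{i\}$ give
$\eps(I+i)=\eps(\{i\})$. Thus $m(I)=a'(I)+d$ on $\II$ with $|a'|=|a|$.
Monotonicity gives $a'\in\N^n$, and $A=K(a',d)$.
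\end{proof}

From now on $A$ is a shifted largest family and $m=m_A$. It suffices to show
that $A$ lies in some $K(a,d)$. We call $t\in\N$ a {\sl witness} for
$x^1,\ldots,x^r$ if $G(t):=t+\sum_j|x^j\setminus a^t|\leq s$.

\begin{la}\label{witness}
Every $r$-tuple of members of $A$ has a witness.
\end{la}
\begin{proof}
Let $t=bn+e$, $0\leq e<n$, minimize $G$. Order the coordinates as
$e+1,\ldots,n,1,\ldots,e$. As $A$ is shifted, $f(I)=m(I)-a^t(I)$ does not
decrease when an element of $I$ moves to an earlier free position.

Put $I_j^-=\{i:x^j_i>a^t_i\}$ and $I_j^+=\{i:x^j_i\geq a^t_i\}$.
Since $G(t+k)\geq G(t)$, the sets $I_j^-$ have in total at most $k$ elements in
the first $k$ positions. Since $G(t-k)\geq G(t)$, the sets $I_j^+$ have at
least $k$ elements in the last $k$ positions. (For $k>t$ use also that a
coordinate with $a^t_i=0$ lies in every $I_j^+$.)

Enlarge the $I_j^-$ to sets $J_j\subset I_j^+$ of total size $n$, always adding
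a latest available element. For each $k$ there are still at most $k$ elements
in the first $k$ positions. So sending the $k$th of all $n$ elements to
position $k$ moves no element later, and produces a partition. Therefore
$s\geq t+\sum_jf(J_j)\geq G(t)$.
\end{proof}

Let $c_0>0$ be small and $s\leq c_0n$. Write $s=rd+j$ with $0\leq j<r$.
Theorem~\ref{main} in this range follows from the case $t=0$ of the next claim.

\begin{claim}\label{smallclaim}
Let $0\leq t\leq j$. If every $r$-tuple from $F\subset\N^n$ has a witness in
$[t,s]$, then $|F|\leq|B(a^j,d)|$, with equality only if $F=B(a^j,d)$.
\end{claim}
\begin{proof}
First let $t=j$. Put $W=\{j+1,\ldots,s\}$ and
$e(x)=\sum_{i\notin W}(x_i-a^j_i)_+$. For $\rho\in\N$ the size of $B(a^j,\rho)$
in dimension $k$ is
\[
 N_k(\rho)=\sum_{i=0}^j\binom ji\binom{\rho+k-i}{k-i}.
\]
This polynomial is non-negative, increasing and convex on $[-1,\infty)$, and
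$N_k(\rho)-N_k(\rho-1)=N_{k-1}(\rho)$. As $c_0$ is small,
$(\log N_k)'\geq2r$ on $[0,s]$ for $k\geq n-s$.

Let $W'\subset W$, $k=n-|W\setminus W'|$, and let
$f:2^{W'}\to\{0,\ldots,s\}$ be monotone. We show by induction on $|W'|$ that at
most $N_k(\E_{q/2}f)$ vectors vanishing on $W\setminus W'$ satisfy
$x(I)+e(x)\leq f(I)$ for all $I\subset W'$. This is clear for $W'=\emptyset$.
Otherwise take $i\in W'$, and let $\rho$ and $\rho+v$ be the means of $f(I)$
and $f(I+i)$ over $I\subset W'-i$. The slice $x_i=l$ is defined by
$\min\{f(I),f(I+i)-l\}$, and is empty if this function takes a negative value.
Summing over $l$ bounds the count by
\[
 \lceil v\rceil N_{k-1}(\rho)+N_k(\rho+v-\lceil v\rceil)
 \leq vN_{k-1}(\rho)+N_k(\rho)\leq N_k(\rho+qv/2),
\]
which completes the induction.

Apply this to $W'=W$ and $f(I)=\max_{x\in F}(x(I)+e(x))$. The witnesses give
$\sum_kf(I_k)\leq rd$ for every partition of $W$. Thus
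$\E_{q/2}f\leq\E_qf\leq d$, with equality throughout only if $f\equiv d$.
This proves the case $t=j$.

Now let $t<j$ and use downward induction. A tuple with no witness in $[t+1,s]$
has $G(t)=s$ and $G(t+1)=s+1$. Call its members pivots. They satisfy
$x_{t+1}=0$, and their values $|x\setminus a^t|$ add up to $rd+j-t$. So the
tuple contains a small pivot, with value at most $d$, and a large pivot, with
value greater than $d$.

For a pivot $x$ let $x'$ be $x$ with coordinate $t+1$ raised to $1$. Then
$x'\notin F$, since substituting it for $x$ destroys the last witness.
Delete one class of pivots and add $x'$ for all $x$ in the other class.
In both resulting families every tuple has a witness in $[t+1,s]$, and their
average size is $|F|$. This gives the bound. In case of equality both are
$B(a^j,d)$. This ball contains all small pivots, so there are no pivots, and
$F=B(a^j,d)$.
\end{proof}

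\section{Exponential sums}\label{tools}
In the rest of the paper $s\geq c_0n$. For $\lam>0$ put $p=e^{-\lam}$,
$\beta=1/(1-p)$, and
\[
 \zeta(v)=\log\sum_{x\in\N}p^{(x-v)_+},\qquad
 \kappa(y)=\frac1\lam\log\Big(1+\frac1{y+\beta}\Big).
\]
The function $\zeta$ is concave on $\Z$. For $v\geq-1$ we have
$\zeta(v)=\log(v+\beta)$ and $\zeta(v+1)-\zeta(v)=\lam\kappa(v)$, and
$\kappa(-1)=1$. For $0<w\leq1$ let $\psi(w)=\max_{v\in\Z}(\zeta(v)-\lam wv)$.
We say that $w$ {\sl fits} $b\in\N$ if this maximum is attained at $b$, that
is, if $\kappa(b)\leq w\leq\kappa(b-1)$.

For $a\in\N^n$ define a product probability measure and a number by
\[
 \pi_a(x)=\frac{p^{|x\setminus a|}}{\prod_i(a_i+\beta)},\qquad
 Z_a=p^{-q(s-|a|)}\prod_i(a_i+\beta).
\]
We write $\pi_t,Z_t$ when $a=a^t$; note that $\log Z_t$ is concave in $t$.
If $w$ fits $a_i$, then Jensen's inequality gives
\begin{equation}\label{ties}
 \frac{p\beta}{a_i+\beta}=\pi_a(x_i>a_i)\leq w\leq
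 \pi_a(x_i\geq a_i)=\frac\beta{a_i+\beta}.
\end{equation}

Fix $\lam$ so that $Z:=\max_aZ_a=e^{\lam qs+n\psi(q)}$ is minimal. Put
\[
 \Delta(t):=-\frac{\partial\log Z_t}{\partial\lam}
 =\sum_i\frac{p\beta^2}{a_i^t+\beta}-q(s-t),
\]
where the sum is the mean of $|x\setminus a^t|$ under $\pi_t$.
The one-sided derivatives at the minimum provide an integer $t^*$ with
$Z_{t^*}=Z$ and $|\Delta(t^*)|\leq1$. The entries of $a^{t^*}$ are at most
$r/\lam$. It follows that
\[
 \lam\asymp n/s=O(1),\qquad p\geq c,\qquad\beta\asymp1/\lam.
\]
All centers $a$ below have entries $O(1/\lam)$. We have $|\kappa'|=O(\lam)$ on
$[-1,\infty)$, and
\begin{equation}\label{kappa}
 \frac1{1+2\lam(b+1)}\leq\kappa(b)\leq\frac\beta{b+1+\beta}\qquad(b\in\N).
\end{equation}

Let $w^a_i$ be the number nearest to $q$ that fits $a_i$. Put
$\ell(I)=a(I)+q(s-|a|)$ and $\Psi(w)=\lam\E_w\ell+\sum_i\psi(w_i)$.
As $w_i$ moves from $q$ to $w_i^a$, the function $\Psi$ decreases at the rate
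$\lam|a_i-b|\geq c|w_i-w^a_i|$, where $w_i$ fits $b$. Hence, for
$0\leq\theta\leq1$,
\begin{equation}\label{Psi}
 \Psi(q+\theta(w^a-q))\leq\log Z-c\theta\|w^a-q\|^2,\qquad\Psi(w^a)=\log Z_a.
\end{equation}

We use two facts about an integer translate $S$ of a sum of independent
Bernoulli variables; see \cite{Pit}. Its point probabilities differ by
$O(1/{\rm Var}\,S)$ from the normal density with the same mean and variance.
If its mean is an integer, then the mean is a mode.
Classifying vectors by $\{i:x_i>a_i\}$ gives
\begin{equation}\label{ball}
 |B(a,D)|=p^{-D}\prod_i(a_i+\beta)\cdot\PP(S=0),
\end{equation}
where $S=\Bin(D,1-p)-\#\{i:x_i>a_i\}$ with an independent $x\sim\pi_a$.
Here $\PP(S=0)=O(n^{-1/2})$, since ${\rm Var}\,S\geq cn$ or $\E S\leq-cn$.
Taking $a=a^t$ with $t\equiv s\pmod r$ next to $t^*$, we obtain
\begin{equation}\label{size}
 |A|\geq cZ/\sqrt n.
\end{equation}

For $f:2^{[n]}\to\Z$ let $h_f(x)=\max_I(x(I)-f(I))$ and
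\[
 \Lambda(f):=\sum_{x\in\N^n}p^{h_f(x)}=(1-p)\sum_{j\in\Z}p^j|P(f+j)|.
\]
If $\ell(I)=a(I)+d$ and $|a|+rd=s$, then $\Lambda(\ell)=Z_a$.

\begin{la}\label{holder}
{\rm(i)} $\log\Lambda(f)\leq\lam\E_wf+\sum_i\psi(w_i)$ for all $w\in(0,1]^n$.

{\rm(ii)} Let $b\in\N$, $w^-=\kappa(b)$ and $w^+=\kappa(b-1)$. Let
$I^-\subset I^+$ be random sets with $\PP(i\in I^\pm)=w^\pm$, independently for
each $i$. Put $\Phi(f)=\min\{f(J)-b|J|:I^-\subset J\subset I^+\}$. Then
$\log\Lambda(f)\leq n\zeta(b)+\lam\E\Phi(f)$.
\end{la}
\begin{proof}
For (ii) fix $i$. Let $h_0,h_1,h_*$ be the functions on $\N^{[n]-i}$ belonging
to $f(J)$, to $f(J+i)-b$ and to their minimum. With $v=b+h_0-h_1$ we have
$h_f=h_0+(x_i-v)_+$ and $h_*=h_0+(b-v)_+$. By the concavity of $\zeta$,
\begin{equation}\label{onedim}
 \sum_{x_i}p^{h_f}=p^{h_0}e^{\zeta(v)}
 \leq e^{\zeta(b)}(p^{h_0})^{1-w^+}(p^{h_1})^{w^-}(p^{h_*})^{w^+-w^-}.
\end{equation}
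Sum over the other coordinates, apply H\"older's inequality, and use induction
on $n$. For (i) argue in the same way with $b=0$ and
$\zeta(v)\leq\psi(w_i)+\lam w_iv$.
\end{proof}

Next we locate $A$ roughly. For $0\leq t,t'\leq s$ put
\[
 H_x(t)=\lam\big(|x\setminus a^t|-q(s-t)\big),\qquad
 V(t,t')=\lam^2\|a^t-a^{t'}\|^2=O(n).
\]

\begin{la}\label{coarse}
There is a $t_0\leq s$ such that, for each $L\geq3\log s$, all but at most
$Ze^{-L}$ members $x$ of $A$ satisfy
\[
 cV(t,t_0)-CL\leq H_x(t)\leq C(V(t,t_0)+L)\quad\text{for all }t\leq s.
\]
\end{la}
\begin{proof}
We have $e^{-H_x(t)}=Z_t\pi_t(x)$. We first show that
\begin{equation}\label{hell}
 \sum_xe^{-(H_x(t)+H_x(t'))/2}\leq Ze^{-cV(t,t')}.
\end{equation}
If $\lam(b+1)$ is small for an entry $b$ of $a^t$, then $Z_t\leq Ze^{-cn}$ by
\eqref{kappa} and \eqref{Psi}, which suffices. The same goes for $t'$.
Otherwise let $b\leq b'$ be the two entries in a coordinate $i$. The likelihood
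ratio in this coordinate is constant on $\{x_i\leq b\}$ and on
$\{x_i\geq b'\}$. Both sets have probability at least $c$, and the two
constants differ by the factor $p^{b'-b}$. So this coordinate contributes a
factor at most $1-c\lam^2(b'-b)^2$ to $\sum\sqrt{\pi_t\pi_{t'}}$, and
\eqref{hell} follows.

Suppose that $Z_t\geq Ze^{-2L}$. Then $w=w^{a^t}$ satisfies $\|w-q\|^2=O(L)$.
Put $v_i=\lam|a_i^t-a_i^{t'}|$. Under $\pi_t$, the difference $H_x(t')-H_x(t)$
is a sum of independent terms. The $i$th is bounded by $v_i$, and has mean at
most $v_i(|w_i-q|+Cv_i)$ by \eqref{ties}. By Hoeffding's inequality the sum
exceeds $C(V(t,t')+L)$ with probability at most $e^{-2L}$.

An event $E$ contains at most $Z_t\pi_t(E)$ vectors with $H_x(t)\leq0$.
By Lemma~\ref{witness} each $x\in A$ has a $t_x$ with $H_x(t_x)\leq0$.
A union bound over $t,t'$ now shows that, with at most $Ze^{-L}$ exceptions,
\[
 cV(t,t_x)-4L\leq H_x(t)\leq C(V(t,t_x)+L)\quad\text{for all }t\leq s.
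\]
By \eqref{size} some $y\in A$ is not exceptional for $L=3\log s$; let
$t_0=t_y$. If $x$ is not exceptional, a witness $t$ for $x,y,\ldots,y$ has
$V(t,t_x)+V(t,t_0)=O(L)$. The triangle inequality for $\sqrt V$ finishes the
proof.
\end{proof}

\section{Almost affine functions}\label{exact}
We say that $m$ is {\sl almost affine} if there are $a\in\Z^n$ and $d\in\Z$
with $|a|+rd=s$ and
\[
 \PP_q\big(I\in\II,\ m(I)\neq a(I)+d\big)\leq s^{-c}.
\]
In this section we prove that then $A=K(a,d)$. The reason is that each gain
over $K(a,d)$ forces a much larger loss.

For a uniformly random partition let $Tf(I)=\E[f(I_2)\mid I_1=I]$. In
$L^2(\PP_q)$ this operator multiplies the part of degree $k$ by $(1-r)^{-k}$.
For $r\geq3$ it is hypercontractive:
\begin{equation}\label{hyp}
 \E_q(Tf)^4\leq(\E_qf^2)^2.
\end{equation}
By the usual tensorization \cite[Chapters 9 and 10]{OD} it suffices to check
$f=1+tX$, where $X$ is a standardized Bernoulli variable. There
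$|\E X^3|\leq\sqrt{r-1}$ and $\E X^4\leq r-1$, so the left side is at most
$1+\frac32t^2+\frac34|t|^3+\frac18t^4\leq(1+t^2)^2$.

For $g\in[c,C]^n$ put $Y(J)=(g(J)-q|g|)/\|g\|$. Let
$\omega_g(J)=e^{-5rY(J)^2/4}$ if $g(J)\leq\frac85q|g|$, and $\omega_g(J)=0$
otherwise. Events concerning a function on $\II$ are understood as subsets of
$\II$.

\begin{la}\label{cascade}
Suppose that $f:\II\to\R$ satisfies $\sum_jf(I_j)\leq0$ for all proper
partitions. Then, for $t\geq0$,
\[
 \PP_q(f>(r-1)t)\leq C\big(\E_q[\omega_g1_{f<-t}]\big)^{50/49}.
\]
\end{la}
\begin{proof}
Let the left side be $e^{-D}$. By Hoeffding's inequality, half of this measure
lies on sets $I$ with $Y(I)^2\leq D/2+1$. Condition on $I_1=I$ for such a set.
The partition is proper with probability at least $c$, so $f(I_2)<-t$ with
probability at least $c$. The variable $Y(I_2)$ has mean $-Y(I)/(r-1)$ and
bounded variance, and $g(I_2)$ has mean at most $\frac32q|g|$.
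Since $5r/(8(r-1)^2)\leq15/32$, with probability at least $c$ the set $I_2$
belongs to
\[
 \mathcal V=\{J:f(J)<-t,\ \omega_g(J)\geq ce^{-15D/32-C\sqrt D}\}.
\]
Now \eqref{hyp} gives $\PP_q(\mathcal V)\geq ce^{-D/2}$, and
$\frac12+\frac{15}{32}<\frac{49}{50}$.
\end{proof}

\begin{la}\label{loss}
Let $a\in\N^n$ have entries differing by at most $2$. Suppose that $|a|+rd=s$
and $|B(a,d)|\geq cZ/\sqrt n$. Put $w=w^a$ and $\eps(I)=m(I)-a(I)-d$ for
$I\in\II$. Then $\|w-q\|=O(1)$, and for a suitable $g$ the numbers
$\delta_j=\E_w[\omega_g1_{\eps\leq-j}]$, $j\geq1$, satisfy
\begin{gather}
 \PP_w(\eps>(r-1)(j-1))\leq C\delta_j^{1+c},\qquad
 c\delta_1^2\leq\PP_q(\eps\neq0)\leq C\delta_1^c,\label{loss1}\\
 |B(a,d)\setminus A|\geq\frac{c\lam Z}{\sqrt n}
 \sum_{j=1}^{\lceil1/\lam\rceil}\delta_j.\label{loss2}
\end{gather}
\end{la}
\begin{proof}
By \eqref{ball} with $D=d$ we have $Z_a\geq cZ$ and $\E S=O(\sqrt n)$.
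So $\|w-q\|=O(1)$ by \eqref{Psi}, and then $w_i\in[c,1-c]$ by \eqref{kappa}.
Thus every fixed moment of $d\PP_w/d\PP_q$ and of its inverse is bounded.
Now \eqref{loss1} follows, for any $g\in[c,C]^n$, from H\"older's inequality,
Lemma~\ref{cascade} and the bound $\PP_q(|Y|>y)\leq2e^{-2y^2}$.

Let $x\sim\pi_a$. Put into $J$ all $i$ with $x_i>a_i$, and break the ties
$x_i=a_i$ at random so that $J\sim\PP_w$; this is possible by \eqref{ties}.
Given $J$, the variables $e_i=x_i-a_i$, $i\in J$, are independent, with
$\PP(e_i\geq l)=\gamma_ip^{l-1}$ for $l\geq1$, where
$\gamma_i=p\beta/(w_i(a_i+\beta))\geq c$. We take
$g_i=\lam\E e_i=\lam\beta\gamma_i$.

Let $j\leq\lceil1/\lam\rceil$ and $D=d+1-j$. If $\eps(J)\leq-j$ and $e(J)=D$,
then $x\in B(a,d)\setminus A$ and $\pi_a(x)\leq C/Z$. So \eqref{loss2} will
follow from
\begin{equation}\label{local}
 \PP(e(J)=D\mid J)\geq c\lam n^{-1/2}\omega_g(J)\qquad(J\neq\emptyset).
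\end{equation}
The left side is $(1-p)\PP(S'=0)$, where $S'$ is $\Bin(D-1,1-p)+1$ minus a sum
of Bernoulli variables with means $\gamma_i$, $i\in J$, all independent.
After an exponential tilt to mean $0$, the variable $S'$ has mode $0$ and
variance $O(n)$. Hence $\PP(S'=0)\geq cn^{-1/2}\inf_{z>0}\E z^{S'}$; this also
holds when $0$ is not interior to the range of $S'$.
Substitute $p+(1-p)z=e^{-\lam v}$, $v<1$, and let $J'$ be $J$ minus one
element. Then $\E z^{S'}\geq ce^{\Xi(v)}$, where
\[
 \Xi(v)=-Gv+\sum_{i\in J'}\log\E e^{\lam ve_i},\qquad
 G=\lam(D-1)=q|g|+O(\sqrt n).
\]

The function $R(x)=(e^x-1)/x$ is log-convex, so
\[
 \E e^{\lam ve_i}=1+\frac{\gamma_iv}{1-v}\cdot\frac{R(\lam v)}{R(\lam v-\lam)}
 \geq1+\frac{g_iv}{1-v}.
\]
As $w_i\geq\kappa(a_i)$, we have $g_i\leq\lam^2R(\lam w_i)/(2\cosh\lam-2)$.
If $w_i\leq0.35$, this is at most $9/8$. To see this, compare Taylor series,
using $0.175\lam\leq\frac18+\frac1{16}\lam^2$ and
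$2\lam^{2k+1}\leq\lam^{2k}+\lam^{2k+2}$ for $k\geq1$.
For such $i$, and $v=1-y^2$ with $0<y\leq\frac73$,
\[
 \log\E e^{\lam ve_i}\geq\frac{8g_i}9\log\frac{9-y^2}{8y^2}\geq2g_i(1-y).
\]
Indeed, the last difference vanishes at $y=1$, and its derivative has the sign
of $y(9-y^2)-8$. For the $O(1)$ other indices we use
$\log\E e^{\lam ve_i}\geq g_iv$. Thus
\[
 \Xi(1-y^2)\geq G(y^2-1)+2g(J)(1-y)-C\geq-(g(J)-G)^2/G-C.
\]
If $\omega_g(J)>0$, the middle expression is positive at $y=\frac73$.
As $\Xi$ is convex and $\Xi(0)=0$, the last bound then holds for all $v<1$.
Finally $\|g\|^2\leq\frac98|g|+O(1)$, so $(g(J)-G)^2/G\leq\frac54rY(J)^2+C$.
This proves \eqref{local}.
\end{proof}

\begin{la}\label{gain}
Let $\ell(I)=a^t(I)+d$, where $d\in\N$, $t+rd=s$ and $V(t,t_0)=O(\log^2s)$.
Let $f:2^{[n]}\to\N$ and $E\subset(A\cap P(\ell+f))\setminus B(a^t,d)$.
If $L\geq\log^{5/2}s$ and $f_L=\min\{f,\lfloor L/\lam\rfloor\}$, then
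\[
 |E|\leq\frac{C\min\{L,n\}}{\sqrt n}\big(\Lambda(\ell+f_L)-\Lambda(\ell)\big)
 +Ze^{-cL}.
\]
\end{la}
\begin{proof}
By Lemma~\ref{coarse} we may assume that $H_x(t)\leq L$ on $E$, so that
$E\subset P(\ell+f_L)$. The positive entries of $x-a^t$ form a composition of
some $D>d$ into $k$ parts. Raising these entries by $j$ in total gives a point
of $P(\ell+f_L+j)\setminus P(\ell+j)$. Raising one part, chosen with
probability proportional to its size, turns a uniform composition of $D$ into a
uniform composition of $D+1$. Therefore
\[
 \Lambda(\ell+f_L)-\Lambda(\ell)\geq\sum_{x\in E}(1-p)\sum_{j\geq0}p^j
 \prod_{i=0}^{j-1}\Big(1-\frac{k-1}{D+i}\Big)^{-1}.
\]
Each $x$ contributes at least $1$, which settles the case $L\geq\sqrt n$.

Let $L<\sqrt n$. We have $\pi_t(D\mid k)=(1-p)\PP(\Bin(D-1,1-p)=k-1)$.
By Chernoff's bound, at most $Ze^L(e^{-cn}+se^{-cL^2})$ members of $E$ have
$k<cn$ or $k<(1-p)D-L\sqrt n$. For the other members and
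$j\leq\sqrt n/(\lam L)$, each factor of the product is at least
$p^{-1}(1+C\lam L/\sqrt n)^{-1}$. So each of them contributes at least
$c\sqrt n/L$.
\end{proof}

\begin{la}\label{finish}
If $m$ is almost affine, then $A=K(a,d)$.
\end{la}
\begin{proof}
Put $\ell(I)=a(I)+d$. As $m$ is monotone and $A$ is shifted, $a=a^t$ for some
$t\in\N$. Let $i^*$ be last in the order used in Lemma~\ref{witness}. Choose
$I\ni i^*$ with $m=\ell$ at $I$ and at $I-i^*$. Then $m(I-i)\leq\ell(I-i)$ for
all $i\in I$. So a vector attaining $m(I)$ has $x_i\geq a_i$ on $I$, and hence
$d\geq0$.

Let $A'$ consist of the non-exceptional vectors in Lemma~\ref{coarse} for
$L=3\log s$, and let $\ell_0(I)=a^{t_0}(I)+q(s-t_0)$. Then
$\lam(m_{A'}-\ell_0)\leq C\log s$. Lemma~\ref{holder}(i) and \eqref{size} give
$\lam\E_q(m_{A'}-\ell_0)\geq-C\log n$. Thus $\lam\E_q(\ell_0-m)_+\leq C\log s$.
The centered linear form $\lam(\ell_0-\ell)$ is at least $c\sqrt{V(t,t_0)}$
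with probability at least $c$. Hence $V(t,t_0)=O(\log^2s)$, and
Lemma~\ref{gain} is available. Write $B=B(a,d)$ and $w=w^a$.

\begin{claim}
$|B|\geq cZ/\sqrt n$.
\end{claim}
\begin{proof}
Take $f=(m-\ell)_+$, $L=\log^3s$ and $L'=\min\{L,n\}$. Then
$\lam f_L\leq CL'$ and $\PP_q(f\neq0)\leq s^{-c}+e^{-cn}$. By the
Cauchy--Schwarz inequality, $\lam\E_{w'}f_L=o(1/L')$ whenever
$\|w'-q\|=O(\log L')$.

Lemma~\ref{gain}, \eqref{ball} and \eqref{size} give
$\Lambda(\ell+f_L)\geq cZ/L'$. If $\|w-q\|>1$, apply Lemma~\ref{holder}(i) and
\eqref{Psi} with $\theta=1/\|w-q\|$. This shows that $\|w-q\|=O(\log L')$.
Applying Lemma~\ref{holder}(i) at $w$ itself, we get
$\Lambda(\ell+f_L)-\Lambda(\ell)=o(Z/L')$. So $|A\setminus B|=o(Z/\sqrt n)$ by
Lemma~\ref{gain}.
\end{proof}

Now Lemma~\ref{loss} applies. Suppose that $A\not\subset K(a,d)$. Then
$\eps>0$ somewhere, so $e^{-Cn}\leq\delta_1\leq s^{-c}$ by \eqref{loss1}. Put
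\[
 L=\log^3(1/\delta_1),\qquad\sigma=\lam\sum_{j\leq\lceil1/\lam\rceil}\delta_j,
 \qquad M=\max_{|I|=u}\eps(I)_+.
\]
We shall prove that $|A\setminus K(a,d)|=o(\sigma Z/\sqrt n)$. With
\eqref{loss2} this gives $|A|<|K(a,d)|$, a contradiction.

We have $\prod_iw_i=q^ne^{O(\sqrt n)}$. So \eqref{loss1}, applied to a set
attaining $M$, yields
\begin{equation}\label{corner}
 \min\{1,\lam M\}q^n\leq e^{-cn}\sigma.
\end{equation}
Let $f=\eps_+$ on $\II$ and $f(\emptyset)=0$. If $\lam M\geq1$, put $f(I)=s$
for $|I|>u$ and $E=A\setminus K(a,d)$. If $\lam M<1$, put $f(I)=M$ for $|I|>u$,
and omit from this $E$ the vectors with more than $u$ entries above $a$.
In both cases $E\subset P(\ell+f)$.

For an omitted vector, the $u$ largest entries of $x-a$ have their sum in
$(d,d+M]$. Using $\binom Dk\leq p^{-D}(p\beta)^k$, \eqref{ties} and
\eqref{corner}, we bound the number of omitted vectors by
\[
 n^r(s+1)^{r-1}M\binom{d+M}{n-r}\leq n^C\lam MZ\prod_iw_i=o(\sigma Z/\sqrt n).
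\]
Since the $\delta_j$ decrease, \eqref{loss1} and \eqref{corner} give
$\lam\E_wf_L\leq CL(\delta_1^c+e^{-cn})\sigma=o(\sigma/L)$.
Also $e^{-cL}=o(\sigma/\sqrt n)$, because $\sigma\geq\lam\delta_1$.
Lemmas~\ref{holder}(i) and \ref{gain} now give $|E|=o(\sigma Z/\sqrt n)$.
\end{proof}

\section{Proof of Theorem~\ref{main} --- the case when $s$ is moderate}
\label{moderate}
Let $c_0n\leq s\leq n^{1+c_1}$. The symbol $\tO$ hides a factor
$(\lam^{-1}\log n)^C$. We choose $c_1>0$ so small that all such factors below
are at most $n^{1/100}$. Let $q$ fit $b$, and take $w^\pm$ and $\Phi$ from
Lemma~\ref{holder}(ii). Put $Z^*=\max\{Z_t:t\equiv s\pmod r\}$. This maximum is
attained within distance $r$ of $t^*$, and $Z^*\geq Ze^{-C\lam}$.

\begin{la}\label{circle}
If $f$ is feasible, then $n\zeta(b)+\lam\E\Phi(f)\leq\log Z^*$.
In particular $\Lambda(f)\leq Z^*$.
\end{la}
\begin{proof}
Put $s'=s-bn$. We prove that
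\begin{equation}\label{circ}
 \E\Phi(f)\leq\max_{d\in\Z}\ \min_{w\in\{w^-,w^+\}}\big(d+w(s'-rd)\big).
\end{equation}
The maximum is attained with $|s'-rd|<r$, and with $s'-rd\geq0$ if $b=0$.
There it equals $(\log Z_{s-rd}-n\zeta(b))/\lam$, so \eqref{circ} suffices.

By continuity we may prove \eqref{circ} for rational $w^-<q\leq w^+$, with a
common denominator $N$. Place the elements of $[n]$ independently and uniformly
on the cycle $\Z_N$. The arcs of lengths $w^\pm N$ starting at $z$ define sets
$I^\pm$, and hence an integer $\Phi_z$. Fix the placement. Let $F(M)$ be the
maximum of $\sum_z\rho_z\Phi_z$ over all $\rho\geq0$ of total mass $M$ giving
mass at most $1$ to every short arc and at least $1$ to every long arc.
The function $F$ is concave and piecewise linear on $[1/w^+,1/w^-]$.

Suppose that $k$ and $kM$ are integers. Add one uniform number from $[0,1)$ to
all partial sums of $k\rho$ and round down. This writes $k\rho$ as an average
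of integer vectors of mass $kM$ that obey the arc constraints with $k$ in place
of $1$. Hence $kF(M)\in\Z$. Taking $M=r$ and $M=r+1/k$, we see that the right
derivative $d$ of $F$ at $r$ is an integer.

An integer solution with $M=r$ consists of $r$ points whose gaps lie between
$w^-N$ and $w^+N$. The gaps define a partition of $[n]$, so $F(r)\leq s'$.
For $w=w^\pm$, the constant vector of mass $1/w$ now gives
\[
 \frac1N\sum_z\Phi_z\leq wF(1/w)\leq d+w(s'-rd).
\]
Averaging over the placement proves \eqref{circ}.
\end{proof}

\begin{claim}\label{junta}
There is a monotone feasible $f$ with $\Lambda(f)\geq(1-\tO(n^{-1/2}))Z^*$ and
$|A\setminus P(f)|\leq Z/n^2$. Moreover, for some $W\subset[n]$ of size
$\tO(1)$, we have $f(I)=f(I\cap W)+a^{t_0}(I\setminus W)$.
\end{claim}
\begin{proof}
Let $A'$ consist of the non-exceptional vectors in Lemma~\ref{coarse} for
$L=3\log s$. Every witness $t$ for a tuple from $A'$ has $V(t,t_0)=O(L)$.
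So $a^t=a^{t_0}$ outside a fixed set $W$ of size $\tO(1)$. Define
\[
 f(I)=a^{t_0}(I\setminus W)+\max_{x\in A'}\Big(x(I\cap W)
 +\sum_{i\notin W}(x_i-a_i^{t_0})_+\Big).
\]
Then $A'\subset P(f)$, and the witnesses show that $f$ is feasible.

As $|H_x(t_0)|=O(L)$ on $A'$, we have $Z_{t_0}\pi_{t_0}(A')\geq Ze^{-CL}$.
Thus $\log(Z/Z_{t_0})=O(L)$, and Bernstein's inequality gives
$\Delta(t_0)=\tO(\sqrt n)$. Raising an entry of $a^t$ from $v$ to $v+1$ changes
$\log Z_t$ by $\lam(\kappa(v)-q)$. So all but $\tO(1)$ of the steps between
$t^*$ and $t_0$ have $|\kappa(v)-q|\leq1/\log n$. By \eqref{ties} and
\eqref{kappa}, each such step increases $\Delta$ by at least
$q-\kappa(v)\beta/(v+1+\beta)\geq c$. The other steps change it by at most $1$.
Hence $|t_0-t^*|=\tO(\sqrt n)$.

Let $\sigma^2\asymp n$ be the variance of $S$ in \eqref{ball} for a ball that
attains $Z^*$ next to $t^*$. Its mean is $O(1)$, so
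$|A|\geq(1-O(n^{-1/2}))Z^*/\sqrt{2\pi\sigma^2}$.
With the coordinates in $W$ fixed, $P(f)$ is a ball on the other coordinates.
For this ball either $\PP(S=0)=O(1/n)$, or $|\E S|\leq\sqrt n\log n$ and
therefore ${\rm Var}\,S=\sigma^2+\tO(\sqrt n)$. Summing \eqref{ball} gives
$|P(f)|\leq(1+\tO(n^{-1/2}))\Lambda(f)/\sqrt{2\pi\sigma^2}$, and the claim
follows.
\end{proof}

Let $\pi'=p^{h_f}/\Lambda(f)$, and let $\eta$ stand for quantities
$\tO(n^{-1/4})$.

\begin{claim}\label{stable}
There are $a\in\N^n$ and $d\in\Z$ with $|a_i-b|\leq1$ and $|a|+rd=s$ such that
$h_f(x)=|x\setminus a|-d$ with $\pi'$-probability at least $1-\eta$.
\end{claim}
\begin{proof}
By Lemma~\ref{circle} and Claim~\ref{junta}, for each $i$ both the summed form
of \eqref{onedim} and the H\"older step after it are tight up to a factor
$1-\tO(n^{-1/2})$. By \eqref{kappa} and the definition of $\kappa$, the three
exponents are at least $c\lam$. The exception is $1-w^+=0$ for $b=0$, and then
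$h_*=h_0$ because $f$ is monotone.

A weighted arithmetic mean exceeds the geometric mean by at least the variance
of the square roots. Hence the normalizations of $p^{h_0},p^{h_1},p^{h_*}$ and
the marginal of $\pi'$ on $\N^{[n]-i}$ are all within total variation distance
$\eta$ of each other. Since $p^{h_1}/p^{h_0}=e^{\lam(v-b)}$, the integer
$v\geq0$ equals a constant $a_i$ with probability $1-\eta$. We have
$|a_i-b|\leq1$, as otherwise \eqref{onedim} would lose a factor $1-c\lam^2$.
For $i\notin W$ we have $v\equiv a_i^{t_0}$.

When $v=a_i$, the conditional law of $x_i$ is its law under $\pi_a$, and
$h_f(x)-|x\setminus a|$ does not depend on $x_i$. Start with $x\sim\pi'$, and
resample the coordinates in $W$ one at a time from $\pi_a$. This changes the
law by at most $\eta$, and changes $h_f(x)-|x\setminus a|$ with probability at
most $\eta$. That difference depends only on the coordinates in $W$, whose old
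and new values are independent. So it equals a constant $-d$ with probability
$1-\eta$ under both $\pi'$ and $\pi_a$. With $\ell(I)=a(I)+d$, the numbers
$\Lambda(f)$, $\Lambda(\ell)$ and $\Lambda(\min\{f,\ell\})$ therefore agree up
to factors $1\pm\eta$.

It remains to show that $e:=|a|+rd-s$ is zero. Lemma~\ref{holder}(ii) is an
equality for $\ell$. Applying it to $\min\{f,\ell\}$ shows that
$\Phi(\ell)\leq\Phi(f)$ with probability $1-\eta$. Place $[n]$ at random on a
circle of length $1$, and add up the values of $\Phi$ at $r$ equally spaced
starting points. For $f$ the sum is at most $s-bn$. For $\ell$ it is
$s-bn+e-X$, where $X$ is a sum of independent Bernoulli variables. Their means
are $1-rw^-$ if $a_i=b+1$ and $rw^+-1$ if $a_i=b-1$. These are at most $1-c$,
since $w^-\geq c$, and $w^+\leq(2-p)w^-$ for $b\geq1$.

Thus $X\geq e$ with probability $1-\eta$. On the other hand
$\Lambda(\ell)\geq Ze^{-C\lam}$ gives $\E X\leq e+C$. By the central limit
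theorem the variance of $X$ is bounded. So $\PP(X=0)\geq c$, and $e\leq0$.
If $e<0$, then raising $a_1$ keeps $\ell$ feasible and multiplies
$\Lambda(\ell)$ by at least $1+c\lam$, contrary to Lemma~\ref{circle}.
\end{proof}

Summing \eqref{ball} over the exceptional values of $(x_i)_{i\in W}$ in
Claim~\ref{stable} gives $|A\setminus B(a,d)|\leq\eta Z/\sqrt n$. Since $A$ is
largest, $|B(a,d)\setminus A|$ obeys the same bound. By \eqref{size},
Lemma~\ref{loss} applies. It gives $\delta_1\leq\eta$, and then \eqref{loss1}
shows that $m$ is almost affine. Lemma~\ref{finish} completes this case.

\section{Proof of Theorem~\ref{main} --- the case when $s$ is large}
\label{large}
Let $s\geq n^{1+c_1}$. Call a probability measure $\mu$ on $\II$ {\sl regular}
if $\E_\mu|I|=qn$ and its density with respect to $\PP_q$ is a function
$\varphi(|I|)$ with
\[
 \varphi(k+1)/\varphi(k)=(z/k)^{1+o(1)}\quad\text{uniformly for }1\leq k<u,
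\]
for some $z\asymp n$. A bounded extra factor is allowed at $k=u-1$.

Put $Y=(|I|-qn)/\sqrt n$. If $z=qn+\theta\sqrt n$ with $\theta$ bounded, then
summing logarithms shows that $\varphi$ is asymptotically proportional to
$e^{-r(Y-\theta)^2/2}$. By stochastic comparison, the condition on the mean
thus forces $z=qn+o(\sqrt n)$. Using $k\log(k/z)-k+z\leq(k-z)^2/z$ we get
\begin{equation}\label{reg}
 ce^{-5rY^2/4}\leq\varphi\leq C,\qquad
 \varphi\sim{\rm const}\cdot e^{-rY^2/2}\ \text{ for bounded }Y.
\end{equation}
A {\sl linear form} is a function $\sum_ic_i(1_{i\in I}-q)$ with real $c_i$.
It has $\mu$-mean $0$ and sums to $0$ over every partition.

\begin{la}\label{robust}
Let $\mu$ be regular, and let $f:\II\to\R$ satisfy $\sum_jf(I_j)\leq0$ for all
proper partitions. Then $\E_\mu|f-l|\leq-C\,\E_\mu f$ for some linear form $l$.
\end{la}
\begin{proof}
Suppose that this fails along a sequence $n\to\infty$. After subtracting a best
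$l$ and rescaling, we have $\E_\mu|f|=\min_l\E_\mu|f-l|=1$ and
$\E_\mu f\geq-o(1)$. Set $f=0$ outside $\II$. Lemma~\ref{cascade} with
$g\equiv1$ and \eqref{reg} give $\mu(f>t)=O(t^{-50/49})$. So $f_+$ is uniformly
integrable under $\mu$. Also $f$ is tight under $\PP_q$.

Weight a uniformly random partition by $\exp(-\frac{r-1}2\sum_jY(I_j)^2)$.
By the central limit theorem and \eqref{reg}, the law of each part is then
within total variation distance $o(1)$ of $\mu$. Truncating the values of $f$
to $[-(r-1)L,L]$ preserves the inequalities for proper partitions. If
$L\to\infty$ slowly, the truncated function has mean at least $-o(1)$ on each
part. Hence $\sum_jf(I_j)\to0$ in probability. This holds first for the
weighted partition, and therefore also for the uniform one.

Let $\tau(t)=\limsup\PP_q(|f|>t)$. Apart from a set of measure $o(1)$, each $I$
with $|f(I)|>rt$ has $T1_{|f|>t}(I)\geq q/2$. So \eqref{hyp} gives
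$\tau(rt)\leq C\tau(t)^2$, and $\tau(t)=O(t^{-3})$ by tightness.
Put $F=f1_{|f|\leq L}$ with $L\to\infty$ slowly. Then $\E_qF^2=O(1)$, and for
the uniform partition
\[
 o(1)=\E\Big(\sum_jF(I_j)\Big)^2=r\sum_k\big(1+(r-1)(1-r)^{-k}\big)\E_qF_k^2,
\]
where $F_k$ is the part of degree $k$. For $k\neq1$ the coefficient is at least
$3/4$. Thus $f-F_1\to0$ in probability, and $F_1$ is a linear form that is
bounded in $L^2(\mu)$. Uniform integrability gives $\E_\mu(f-F_1)_+\to0$.
As $\E_\mu(f-F_1)\geq-o(1)$, we get $\E_\mu|f-F_1|\to0$, a contradiction.
\end{proof}

\begin{la}\label{mink}
There is a regular $\mu$ with $\E_\mu m\geq qs-s^{-c}$.
\end{la}

\begin{proof}[Proof for $s\leq n^{20}$]
We use parameters $y\asymp s/n$ and $D\asymp s$. Put $\lam_k=k/D$. For
$1\leq k\leq n$ let $\beta_k$ and $w_k$ be the values of $\beta$ and
$\kappa(y)$ with $\lam_k$ in place of $\lam$. At this rate $w_k$ fits every
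integer $b\in[y,y+1]$. Put $\rho_k=w_k/(1-w_k)$ and
$\tau^b_k=(1-w_k)(b+\beta_k)$. By \eqref{ties} we have $\tau_k^b\in[b,b+1]$.
With $\chi(x)=1/\log(1+x)-1/x$,
\begin{align*}
 \theta_k:=1/(\lam_k\rho_k)&=y+(\beta_k-1/\lam_k)+\chi(1/(y+\beta_k)),\\
 \tau_k^b&=\theta_k+(1-w_k)(b+\beta_k-1/\lam_k-\theta_k).
\end{align*}
So $\theta_k-y$ and $\tau_k^b-y$ are bounded, and so are their derivatives with
respect to $\log\lam_k$.

Write $k=|I|$. Let $\nu(I)\propto\rho_1\cdots\rho_k$ on $2^{[n]}$ and
$\mu(I)\propto\lam_k\nu(I)$ on $\II$ be probability measures. For $\mu$ we have
$\varphi(k+1)/\varphi(k)=(r-1)D/(k\theta_{k+1})$, which increases with $D$.
Hence one value $D=D(y)\sim yn/(r(r-1))$, continuous in $y$, makes $\mu$
regular. Put $\bar k=\lfloor qn\rfloor$. Then $\E_\nu(k-\bar k)^2=O(n)$ and
$\nu(\II)\geq1-e^{-cn}$.

Let $x$ be uniform on $A$, and let $U_1,\ldots,U_n$ be independent and uniform
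on $[0,1)$. Successively put $i$ into $I$ if $x_i+U_i\geq\tau_i$. We can choose
the thresholds $\tau_i>0$, depending on $I\cap[i-1]$, so that $I$ has law
$\nu$. For a fixed $I$ the thresholds are constants, and the integers
$T_i=\lceil\tau_i-U_i\rceil$ are independent with means $\tau_i$. Therefore
\[
 \nu(I)|A|\leq W_I:=\prod_{i\notin I}\tau_i\cdot\E\binom{m(I)-T(I)+k}k,
\]
where the binomial coefficient is $0$ if $T(I)>m(I)$.
Let $M_k$ be the maximum of $\binom{j+k}ke^{-\lam_kj}$ over real $j\geq0$.
Put $G_k(\tau)=\log\tau+\rho_k\log\E e^{-\lam_k\lceil\tau-U_1\rceil}$.
Take logarithms, average over $\nu$, and pair each $J\not\ni i$ with $J+i$,
which has the same $\tau_i$. This gives
\begin{equation}\label{upper}
 \log|A|\leq\E_\nu\Big[\lam_km(I)+\log\frac{M_k}{\nu(I)}\Big]
 +\sum_i\sum_{J\not\ni i}\nu(J)\max G_{|J|+1}.
\end{equation}
For $v\in\N$ and $\tau\in[v,v+1]$ we have
\[
 (1-w_k)G_k(\tau)=(1-w_k)\log\tau+w_k\log\frac{v+\beta_k-\tau}{\beta_k}
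 -\lam_kw_kv.
\]
This is at most $\log(v+\beta_k)-\lam_kw_kv$ plus a constant, with equality at
$\tau=(1-w_k)(v+\beta_k)$. So $G_k$ attains its maximum at $\tau_k^b$ for each
integer $b\in[y,y+1]$.

We now find a ball for which \eqref{upper} is nearly an equality. Let $a$ have
integer entries in $[y,y+1]$, and use the constant thresholds
$\tau_i=\tau_{\bar k}^{a_i}$. Let $\alpha_{i,k}$ be the mean of the Bernoulli
variable $T_i-a_i$ after tilting by $e^{-\lam_kT_i}$. For $k\geq1$ let $j_k$
attain $M_k$. The harmonic mean of $j_k+1,\ldots,j_k+k$ is $D$, so
$j_k=D+O(n)$ and $|j_{k+1}-j_k|\leq1$. Put
$d^*=j_{\bar k}+q\sum_i\alpha_{i,\bar k}$.

Increase $y$ continuously, raising the entries of $a$ one at a time when $y$ is
an integer. The jumps of $|a|+rd^*$ are bounded, so we can arrange that
$|a|+rd^*=s+O(1)$. Then raise fewer than $r$ entries and their thresholds by
$1$, so that $d=q(s-|a|)=d^*+O(1)$ is an integer.

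With $\ell(I)=a(I)+d$ in place of $m$, the $W_I$ add up to $|B(a,d)|$ exactly.
By Jensen's inequality, $\log|B(a,d)|\geq\E_\nu\log(W_I/\nu(I))$. This falls
short of the right side of \eqref{upper} for $\ell$ in two ways.

First, $G_k(\tau_i)$ need not be maximal. Between integers near $y$ we have
$|G_k''|=O(y^{-2})$, so the error is $O(y^{-2}\min\{1,\log^2(k/\bar k)\})$.
A raised threshold costs a further
$|\log(1+1/\tau_i)-1/\theta_k|=O(y^{-2})$. The total is $O(y^{-2})$.

Second, at $j=\ell(I)-T(I)$ the logarithm of $\binom{j+k}ke^{-\lam_kj}$ is
below $\log M_k$ by $O(n(j-j_k)^2/D^2)$. Under $\nu$ and the tilted laws, the
mean of $(j-j_k)^2$ is $O(n)$. This follows from the choice of $d^*$ and from
$|\alpha_{i,k}-\alpha_{i,\bar k}|\leq|k-\bar k|/D$. By Jensen's inequality this
error is also $O(y^{-2})$.

Hence $0\leq\log(|A|/|B(a,d)|)\leq\E_\nu[\lam_k(m-\ell)]+O(y^{-2})$.
Sets outside $\II$ contribute at most $e^{-cn}$, and $\E_\nu\lam_k\asymp1/y$.
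Since $\E_\mu\ell=qs$, we obtain $\E_\mu m\geq qs-O(n/s)$.
\end{proof}

For $s>n^{20}$ we pass to volumes. For $f:\II\to\R$ let
$Q(f)=\{x\in\R_{\geq0}^n:x(I)\leq f(I)\text{ for all }I\in\II\}$, let $N(f)$ be
the number of its lattice points, and put $\hat f(I)=f(I)+(|I|+1)/2$.

\begin{claim}\label{volume}
If $s>n^{20}$ and $f\geq cs/n$ is integer valued, then
$N(f)=(1+O(n^{10}/s^2))\vol Q(\hat f)$.
\end{claim}
\begin{proof}
We have $\vol Q(\hat f)=\E N(f+\xi)$, where
$\xi(I)=\lfloor(|I|+1)/2-U(I)\rfloor$. Here $|\xi|\leq n$, and $\xi(I)$ is
symmetric about $0$. Call $I$ active at $x\in\N^n$ if $x(I)-f(I)\geq-2n$.
The shell consists of the points that have an active set and satisfy
$x(I)-f(I)\leq2n$ for all $I\in\II$. A point of the shell is good if it has
just one active set and no zero coordinate, and bad otherwise.

By scaling, the shell has at most $O(n^3/s)$ times
$\vol_{n-1}(Q(f)\cap\{x_i=0\})$ points with $x_i=0$. The body $Q(f)$ contains a
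cone of height $cs/n$ over this face, so the number is
$O(n^5/s^2)\vol Q(f)$. If $I,J$ are active and $i\in I\setminus J$, then
setting $x_i=0$ gives such a point. That point determines $x_i$ up to $4n+1$
choices. So the number $b$ of bad points is $O(n^7/s^2)\vol Q(f)$.

Let $N_I(j)$ count the good points with $x(I)-f(I)=j$, where $|j|\leq n$.
Changing $x_{\min I}$ by $\pm1$ shows that
$\sum_I|N_I(j+1)-N_I(j)|=O(nb)$. Therefore
$N(f+\xi)-N(f)=\sum_I\xi(I)N_I(0)+O(n^3b)$. Now take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mink} for $s>n^{20}$]
Consider $\ell(I)=a(I)+d$ with positive real $a_i,d$. Let $F_I$ be the volume
of the facet of $Q(\ell)$ belonging to $I$, divided by $\sqrt k$, where
$k=|I|$. For $k<u$ we have $F_I=\prod_{i\notin I}a_i\cdot d^{k-1}/(k-1)!$.
For $k=u$ the range of each coordinate outside $I$ is longer by
$\min_{i\in I}(x_i-a_i)\leq d/u$. In particular $\vol Q(\ell)$ is a polynomial
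of degree $n$ in $(a,d)$ with non-negative coefficients.

Put $\hat s=s+(n+r)/2$. By continuity we can choose $\ell^*$, with equal $a_i$
and $|a|+rd=\hat s$, so that $\mu(I)\propto F_I$ is regular; here
$z=(r-1)d/a_1$. Since $\mu(i\in I)=q$, the volume is stationary at $\ell^*$ on
the hyperplane $|a|+rd=\hat s$. Changing each parameter by $O(1)$ turns
$\ell^*$ into $\hat\ell$, where $\ell$ defines some $K(a,d)$. By Taylor's
formula this changes the volume by a factor $1+O(n^4/s^2)$.

As $A$ is shifted and $|A|\geq(s/n)^n$, we have $m\geq s/n-2$ on $\II$.
Claim~\ref{volume} and $|A|\geq|K(a,d)|$ therefore give
$\vol Q(\hat m)\geq(1-O(n^{10}/s^2))\vol Q(\ell^*)$.
Minkowski's first inequality for mixed volumes \cite[Section 7.2]{Sch} gives
\[
 \Big(\frac{\vol Q(\hat m)}{\vol Q(\ell^*)}\Big)^{1/n}
 \leq\frac{\sum_IF_I\hat m(I)}{\sum_IF_I\ell^*(I)}
 =1+\frac{\E_\mu m-qs}{q\hat s}.
\]
Hence $\E_\mu m\geq qs-O(n^9/s)$.
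\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
By Lemmas~\ref{robust} and \ref{mink} there is a linear form $l$, with
coefficients $c_i$, such that $\E_\mu|m-qs-l|\leq s^{-c}$. By \eqref{reg} and
Hoeffding's inequality, $|m-qs-l|\leq s^{-c}$ on $\II$ outside a set
$\mathcal E$ with $\PP_q(\mathcal E)\leq s^{-c}$.

Put $\eta=s^{-c}+e^{-cn}$. As $m$ is integer valued,
\[
 \prod_i|1-q+qe^{2\pi\sqrt{-1}c_i}|=|\E_qe^{2\pi\sqrt{-1}\,l}|\geq1-O(\eta).
\]
So $\sum_i(c_i-a_i)^2=O(\eta)$, where $a_i$ is the integer nearest to $c_i$.
Let $d=q(s-|a|)$. Replacing $c_i$ by $a_i$ changes $l$ by less than $q/2$
outside a set of measure $O(\eta)$, and everywhere if $\eta\leq n^{-2}$.
In either case $|m(I)-a(I)-d|<q$ on $\II$ outside a set of measure
$O(s^{-c})$. This difference lies in $q\Z$, so it vanishes there, and $d\in\Z$.
Thus $m$ is almost affine, and $A=K(a,d)$ by Lemma~\ref{finish}.

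All values of $s$ are now covered. By Lemma~\ref{shift} every largest family is
some $K(a,d)$, and $a$ is balanced by \cite[Lemma 2]{FST}.
\end{proof}

\end{document}
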